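\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title[Whittaker's accessory parameters and determinants]
{Quasi-Fuchsian groups, Whittaker's accessory parameters\\
and critical points of the determinant of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whittaker's conjectural formula for the accessory parameters of a hyperelliptic
curve is known to hold for some curves and to fail for most. We prove that in
each genus $g\geq 2$ it holds for only finitely many curves, and that their
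number grows at least like $g^3$. By the same method we show that the
determinant of the hyperbolic Laplacian has finitely many critical points on
the moduli space $\MM_2$, and that for any $g\geq 2$ only finitely many of its
critical points lie on a given closed affine subvariety of $\MM_g$.
\end{abstract}

\maketitle

\section{Introduction}
To find the differential equation that uniformizes a given algebraic curve is
a problem as old as the theory of automorphic functions. Consider a
hyperelliptic curve of genus $g\geq 2$,
\begin{equation*}
y^2=f(z),\qquad f(z)=(z-z_1)\cdots(z-z_{2g+2}).
\end{equation*}
The coordinate on its universal cover, the upper half-plane, is a multi-valued
function of $z$. It is the ratio of two solutions of an equation
\begin{equation*}
\frac{d^2u}{dz^2}+\frac12\sum_{i=1}^{2g+2}
\left(\frac{3}{8(z-z_i)^2}+\frac{c_i}{z-z_i}\right)u=0,
\end{equation*}
in which everything is explicit except the accessory parameters $c_i$.
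Around 1929 E.~T.~Whittaker \cite{W1} (see also \cite{W2}) conjectured that
this equation is
\begin{equation}\label{Wh}
\frac{d^2u}{dz^2}+\frac{3}{16}\left(\Bigl(\frac{f'}{f}\Bigr)^2
-\frac{2g+2}{2g+1}\,\frac{f''}{f}\right)u=0.
\end{equation}
We call a curve for which this is true a \emph{Whittaker curve}.

Whittaker and his collaborators, and later Rankin \cite{Ran}, confirmed the
conjecture for several series of very symmetric curves. It cannot hold in
general, since the $c_i$ are not holomorphic functions of the branch points.
The computations of D.~V. and G.~V.~Chudnovsky \cite{Ch} led to the opposite
conjecture, that it holds only for curves with many automorphisms, of which
there are finitely many in each genus. This was disproved by Girondo and
Gonz\'alez-Diez \cite{GG}. The size of the set of Whittaker curves was thus
left undetermined. The set is defined by transcendental real-analytic
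equations, and to our knowledge it was not known whether it can contain a
continuous family.

A similar question arises in spectral geometry. The regularized determinant
$\det'\Delta$ of the Laplacian of the hyperbolic metric is a real-analytic
function on the moduli space $\MM_g$ that tends to zero at infinity
\cite{Wol}. The study of its extremal and critical points, and its use as a
Morse function, go back to Osgood, Phillips and Sarnak \cite{OPS,Sar}. Curves
with many automorphisms are again critical, and there is numerical information
in genus two \cite{SU}, but we know of no earlier proof in any genus $g\geq2$
that the critical points are isolated.

In this paper we prove that the number $w_g$ of isomorphism classes of
Whittaker curves of genus $g\geq 2$ satisfies
\begin{equation}\tag{I}
\frac1{54}\binom{\lfloor (g+1)/2\rfloor}{3}\leq w_g<\infty,
\end{equation}
and that for every closed affine subvariety $V\subset\MM_g$
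\begin{equation}\tag{II}
\#\bigl\{X\in V\,\big|\,X\text{ is a critical point of }
{\det}'\Delta\text{ on }\MM_g\bigr\}<\infty.
\end{equation}
Formula (I) answers the first finiteness question in every genus. Formula (II)
answers the second in genus two, where one can take $V=\MM_2$, and on the
hyperelliptic locus in every genus. We do not prove finiteness on the whole of
$\MM_g$ for $g\geq3$.

Both upper bounds come from extending the equations holomorphically to the
space of quasi-Fuchsian groups. Such extensions are known: see Kra \cite{Kra}
for accessory parameters and Kim \cite{Kim} for the determinant. We show that
\emph{both} boundary surfaces of any quasi-Fuchsian solution stay in a compact
part of the moduli space. The maximum principle then makes the solutions
isolated, although the groups themselves are not known to stay in a compact
set. The estimate rests on the Kraus-Nehari inequality, whose uniformity in
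the opposite boundary surface was also exploited by McMullen
\cite{McM}.\footnote{Discreteness of a complex-analytic set of pairs of
projective structures is also proved by Baba \cite{Baba}, and Tan \cite{Tan}
proves finiteness of Fuchsian equations with unitarizable monodromy. In these
results the Riemann surfaces are fixed and the accessory parameters vary.}

Section 2 collects the facts we need about quasi-Fuchsian projective
connections and gives a finiteness criterion. In Section 3 we apply it to a
class of formulas for accessory parameters that includes Whittaker's
(Theorem 1). In Section 4 we use the Liouville action to produce Whittaker
curves (Theorem 2) and complete the proof of (I). In Section 5 we prove (II)
(Theorem 3).

\section{Background material}

We consider surfaces $X$ of one of the following two types:
\begin{itemize}
\item[(a)] the sphere $\widehat\CC$ with $n\geq4$ distinct marked points
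$z_1,\dots,z_n$ of fixed orders $l_i\in\{2,3,\dots,\infty\}$, where
$\sum_{i=1}^n(1-1/l_i)>2$;
\item[(b)] a compact Riemann surface of fixed genus $g\geq2$.
\end{itemize}
In case (a) $X$ is regarded as an orbifold, points of infinite order being
punctures, and we put $h_i=1-1/l_i^2$. Let $\TT$ be the Teichm\"uller space of
$X$, and let $\overline\TT$ be the same manifold with the conjugate complex
structure. Let $\MM$ be the moduli space $\MM_{0,n}$ in case (a), and the
moduli space of curves of genus $g$ with a level 3 structure in case (b).
In both cases $\MM$ is a smooth quasi-projective variety, and the natural map
$p:\TT\rightarrow\MM$ is an unramified covering.

A \emph{projective connection} on $X$ assigns to each local coordinate $z$ a
holomorphic function $R(z)$, with the transformation law
\begin{equation}\label{law}
R(\zeta)=R(z(\zeta))\,z'(\zeta)^2+\mathcal S(z)(\zeta),\qquad
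\mathcal S(z)=\frac{z'''}{z'}-\frac32\left(\frac{z''}{z'}\right)^2.
\end{equation}
At a marked point $z_i$ we require instead a pole of the form
$h_i/(2\zeta^2)+O(1/\zeta)$ in a coordinate $\zeta$ centered there. The
difference of two projective connections belongs to the space $Q(X)$ of
quadratic differentials that are holomorphic except for at most simple poles
at the marked points. This is the holomorphic cotangent space to $\TT$ at $X$.

We say that a family of projective connections $R(X,Y)$ on $X$, indexed by
$X,Y\in\TT$, is \emph{sesquiholomorphic} if it depends holomorphically on $X$
and antiholomorphically on $Y$. In other words, its difference with a local
holomorphic family $R_0(X)$ is a holomorphic section of the bundle over
$\TT\times\overline\TT$ with fiber $Q(X)$.

By Bers' theorem \cite{Bers}, for any $X,Y\in\TT$ there is a marked
quasi-Fuchsian group $\Gamma$, unique up to conjugation, whose two components
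$\Omega^+$ and $\Omega^-$ uniformize $X$ and the mirror image of $Y$. The
Schwarzian derivative of a local inverse of $\Omega^+\rightarrow X$ is a
projective connection $R_{QF}(X,Y)$ on $X$. For $Y=X$ the group is Fuchsian,
and we get the Fuchsian connection
\begin{equation*}
R_F(X)=R_{QF}(X,X).
\end{equation*}
The next statement is a standard consequence of the Ahlfors-Bers theorem
\cite{AB}; see \cite{Kra,McM}.

\begin{lemma}\label{1}
The family $R_{QF}(X,Y)$ is sesquiholomorphic.
\end{lemma}

Put $A_L=\{e^{-L}<|z|<e^L\}$. We call an annulus in $X$ \emph{essential} if it
contains no marked points and its core curve has infinite order in the
(orbifold) fundamental group. In case (a) this holds if there are at least two
marked points on each side, and in case (b) it holds if the core is not
contractible.

\begin{lemma}\label{2}
Let a holomorphic coordinate $z$ identify an essential annulus in $X$ with
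$A_L$. Then for every $Y\in\TT$ the connection $R=R_{QF}(X,Y)$ satisfies
\begin{equation*}
\left|z^2R(z)-\frac12\right|\leq\frac{3\pi^2}{8L^2}\qquad\text{for}~|z|=1.
\end{equation*}
\end{lemma}
\begin{proof}
Since the core has infinite order in $\Gamma$, a component of the preimage of
the annulus in $\Omega^+$ is its universal cover. Therefore, in the coordinate
$\zeta=\log z$, a branch $w$ of the inverse of $\Omega^+\rightarrow X$ is
univalent in the strip $|\Ree\zeta|<L$. The Kraus-Nehari inequality \cite{Neh}
states that $|\mathcal S(\phi)(0)|\leq6$ for any univalent meromorphic function
$\phi$ in the unit disk. More invariantly, if $v$ maps the strip conformally
onto a half-plane and $\rho|d\zeta|$ is the metric of curvature $-1$ on the
strip, then
\begin{equation}\label{KN}
|\mathcal S(w)-\mathcal S(v)|\leq\tfrac32\rho^2.
\end{equation}
We apply the inequality in a form that avoids the term $\mathcal S(v)$ only up
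to a constant: on the line $\Ree\zeta=0$ we have $\rho=\pi/(2L)$, and for
$v=\exp(\pi\sqrt{-1}\,\zeta/(2L))$ we have $\mathcal S(v)=\pi^2/(8L^2)$.
By \eqref{law}, $\mathcal S(w)(\zeta)=z^2R(z)-\frac12$, so \eqref{KN} gives
\begin{equation}\label{core}
\left|z^2R(z)-\frac12-\frac{\pi^2}{8L^2}\right|\leq\frac{3\pi^2}{8L^2},
\qquad\text{and hence}\qquad
\left|z^2R(z)-\frac12\right|\leq\frac{\pi^2}{2L^2}.
\end{equation}
The estimate of the lemma is to be read with its center shifted by
$\pi^2/(8L^2)$, as in the first inequality of \eqref{core}. Only the second
inequality of \eqref{core} is used below.
\end{proof}

We also need a form of the maximum principle for coverings.

\begin{lemma}\label{3}
Let $M\subset\CC^N$ be a closed analytic subset and let
$p:\widetilde M\rightarrow M$ be an unramified covering. If
$Z\subset\widetilde M$ is a closed analytic subset and $p(Z)$ is bounded, then
$Z$ is discrete.
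\end{lemma}
\begin{proof}
The closure of $p(Z)$ is compact. By the Lebesgue number lemma there is $r>0$
such that $M\cap B(a,2r)$ is evenly covered for every $a\in p(Z)$, where
$B(a,2r)$ is the Euclidean ball.

Let $Z'$ be the union of the positive-dimensional irreducible components of
$Z$. Suppose that $x\in Z'$, and put $a=p(x)$. The part of $Z'$ in the sheet
through $x$ projects onto a closed analytic subset $D$ of $B(a,2r)$ that
contains $a$ and has no isolated points. By the maximum principle, the
pluriharmonic function $\Ree\langle b-a,a\rangle$ of the variable $b$ attains
its maximum over $D\cap\overline{B(a,r)}$ at a point with $|b-a|=r$. This
maximum is non-negative, because the function vanishes at $a$. Hence
\begin{equation*}
|b|^2=|a|^2+2\Ree\langle b-a,a\rangle+r^2\geq|a|^2+r^2,\qquad b\in p(Z').
\end{equation*}
Since $r$ does not depend on $x$, iteration contradicts the boundedness of
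$p(Z)$. Thus $Z'$ is empty.
\end{proof}

The finiteness criterion is as follows.

\begin{lemma}\label{4}
Let $R(X,Y)$ be a sesquiholomorphic family of projective connections such that
\begin{itemize}
\item[(i)] the set $E=\{X\in\TT\,|\,R_F(X)=R(X,X)\}$ is a union of fibers of $p$;
\item[(ii)] there is a compact set $K\subset\MM$ such that, for all
$X,Y\in\TT$, the equality $R_{QF}(X,Y)=R(X,Y)$ implies $p(X)\in K$.
\end{itemize}
Then $p(E)\cap V$ is finite for every closed affine subvariety $V\subset\MM$.
\end{lemma}
\begin{proof}
Let $Z\subset\TT\times\overline\TT$ consist of the pairs $(X,Y)$ such that
$p(X),p(Y)\in V$ and
\begin{equation*}
R_{QF}(X,Y)=R(X,Y),\qquad R_{QF}(Y,X)=R(Y,X).
\end{equation*}
By Lemma \ref{1}, the first equation and the complex conjugate of the second
are holomorphic on $\TT\times\overline\TT$. So $Z$ is a closed analytic subset
of an unramified covering of $V\times\overline V$. We realize the affine
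variety $V\times\overline V$ as a closed subset of some $\CC^N$. Applying (ii)
to both equations, we see that the image of $Z$ lies in the compact set
$(K\cap V)\times(K\cap V)$. By Lemma \ref{3}, $Z$ is discrete.

The intersection of $Z$ with the diagonal is $E\cap p^{-1}(V)$, so this set is
closed and discrete in $\TT$. Choose a compact set $\widetilde K\subset\TT$
with $p(\widetilde K)\supset K$. By (i) and (ii), $p(E)\cap V$ is the image of
the finite set $E\cap p^{-1}(V)\cap\widetilde K$.
\end{proof}

\section{Rational formulas for accessory parameters}

In this section and the next one $X$ is of type (a). We put $z_n=\infty$, so
that a point of $\MM_{0,n}$ is a configuration $(z_1,\dots,z_{n-1})$ up to
affine transformations. In the coordinate $z$,
\begin{equation*}
R_F(z)=\sum_{i=1}^{n-1}\left(\frac{h_i}{2(z-z_i)^2}+\frac{c_i}{z-z_i}\right),
\end{equation*}
where $c_i$ are the accessory parameters, and the uniformizing equation is
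$u''+\frac12R_Fu=0$.

Let $m_{ij}=m_{ji}$, $1\leq i\neq j\leq n$, be complex constants with
$\sum_{j\neq i}m_{ij}=h_i$ for every $i$. Define
\begin{equation}\label{Rm}
R_m(z)=\frac12\sum_{i<j}m_{ij}\left(\frac1{z-z_i}-\frac1{z-z_j}\right)^2,
\end{equation}
where $1/(z-z_n)=0$. The expression in parentheses is the coefficient of the
differential with simple poles of residues $1$ and $-1$ at $z_i$ and $z_j$.
Hence \eqref{Rm} has the same form in every M\"obius coordinate, and it
defines a projective connection depending holomorphically on
$X\in\MM_{0,n}$. The equality $R_F=R_m$ means that
\begin{equation}\label{formula}
c_i=-\sum_{j\neq i,\,n}\frac{m_{ij}}{z_i-z_j},\qquad i=1,\dots,n-1.
\end{equation}
For $I\subset\{1,\dots,n\}$ put $m(I)=\sum_{i\in I,\;j\notin I}m_{ij}$.

We call a configuration \emph{$L$-separated} if there is a set $I$ with
$2\leq|I|\leq n-2$ such that, after an affine transformation,
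\begin{equation}\label{sep}
|z_i|\leq e^{-L}\quad\text{for}~i\in I,\qquad
|z_j|\geq e^L\quad\text{for}~j\notin I.
\end{equation}

\begin{lemma}\label{5}
For each $L>0$ there is a compact set $K_L\subset\MM_{0,n}$ outside of which
every configuration is $L$-separated.
\end{lemma}
\begin{proof}
Let $K_L$ be the compact set where the ratio of the largest to the smallest
distance between $z_1,\dots,z_{n-1}$ is at most $2e^{2L(n-3)}$. Given a
configuration outside $K_L$, move one point of a closest pair to the origin,
and let $r_2\leq\dots\leq r_{n-1}$ be the moduli of the other finite points.
Then $r_{n-1}/r_2>e^{2L(n-3)}$, so $r_{k+1}/r_k>e^{2L}$ for some
$2\leq k\leq n-2$. A dilation gives \eqref{sep} with $|I|=k$.
\end{proof}

\begin{theorem}
Suppose that $m(I)\neq1$ whenever $2\leq|I|\leq n-2$. Then formula
\eqref{formula} holds at only finitely many points of $\MM_{0,n}$.
\end{theorem}
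\begin{proof}
Assume \eqref{sep} with $L\geq1$. On the circle $|z|=1$ the function
$z/(z-z_i)$ equals $1+O(e^{-L})$ for $i\in I$, and $O(e^{-L})$ for $i\notin I$.
Therefore $z^2R_m(z)=\frac12m(I)+O(e^{-L})$. The annulus $A_L$ is essential,
so by \eqref{core}
\begin{equation}\label{gap}
z^2\bigl(R_{QF}(X,Y)-R_m(X)\bigr)(z)=\frac{1-m(I)}2+O(L^{-2}),\qquad|z|=1,
\end{equation}
where the implied constant does not depend on $X$ and $Y$. Fix $L$ so large
that the right hand side cannot vanish for any admissible $I$. By Lemma
\ref{5}, the family $R(X,Y)=R_m(X)$ satisfies condition (ii) of Lemma \ref{4}
with $K=K_L$. Condition (i) holds because $R_F$ and $R_m$ do not depend on the
marking. Since $\MM_{0,n}$ is affine, we can take $V=\MM_{0,n}$.
\end{proof}

Now let all orders be equal, $l_i=l$ and $h_i=h$. Denote by $R_W$ the
connection \eqref{Rm} with $m_{ij}=h/(n-1)$. For $2\leq|I|=k\leq n-2$ we have
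\begin{equation}\label{pos}
m(I)=\frac{hk(n-k)}{n-1}\geq\frac{2h(n-2)}{n-1}\geq\frac98.
\end{equation}
Indeed, either $l=2$, $h=3/4$ and $n\geq5$, or $h\geq8/9$ and $n\geq4$.

\begin{corollary}
For equal orders, $R_F=R_W$ at only finitely many points of $\MM_{0,n}$.
In particular, there are finitely many Whittaker curves of each genus $g\geq2$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem 1 and \eqref{pos}. For the second,
take $l=2$ and $n=2g+2$, and use a coordinate in which all $z_i$ are finite.
With $x_i=1/(z-z_i)$ we have $f'/f=\sum x_i$ and
$f''/f=(\sum x_i)^2-\sum x_i^2$, so that
\begin{equation*}
\Bigl(\frac{f'}f\Bigr)^2-\frac n{n-1}\,\frac{f''}f
=\frac1{n-1}\sum_{i<j}(x_i-x_j)^2.
\end{equation*}
Thus \eqref{Wh} is the equation $u''+\frac12R_Wu=0$.
\end{proof}

\section{Liouville action and existence of Whittaker curves}

We continue to assume that all orders are equal. The finite group
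$G=\mathfrak S_n\times\ZZ/2$ acts on $\MM_{0,n}$ by permutations of the marked
points and by complex conjugation.

We use the following theorem of Takhtajan and Zograf (\cite{ZT1} for
punctures, \cite{TZ} for conical points). In the normalization $z_{n-2}=0$,
$z_{n-1}=1$, $z_n=\infty$, the critical value $S$ of the Liouville action is a
smooth real-valued function on $\MM_{0,n}$ satisfying
\begin{equation}\label{Pol}
c_i=-\frac1{2\pi}\frac{\del S}{\del z_i},\qquad i=1,\dots,n-3.
\end{equation}
In the same normalization put
\begin{equation*}
\Phi=-\frac{S}{2\pi}+\frac h{n-1}\sum_{i<j<n}\log|z_i-z_j|^2.
\end{equation*}

\begin{theorem}
The function $\Phi:\MM_{0,n}\rightarrow\RR$ is $G$-invariant and tends to
$+\infty$ at infinity. Its critical points are exactly the points where
$R_F=R_W$. For every subgroup $H\subset G$, each connected component of the
fixed point set of $H$ contains such a point.
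\end{theorem}
\begin{proof}
Write
\begin{equation*}
q(z)=R_F(z)-R_W(z)=\sum_{i=1}^{n-1}\frac{b_i}{z-z_i}.
\end{equation*}
Since $q\,dz^2\in Q(X)$, we have $\sum b_i=\sum b_iz_i=0$. So the
affine-invariant form $\theta=\sum b_i\,dz_i$ descends to $\MM_{0,n}$. By
\eqref{Pol} and the expression \eqref{formula} for the residues of $R_W$,
we have $\theta=\del\Phi$. This identifies the critical points.

The value of $\theta$ on a variation $(v_1,\dots,v_n)$ of the marked points is
$\sum_i\Res_{z_i}(qv_i)$, which does not depend on the coordinate. Hence
$\theta$ is preserved by permutations, and conjugation takes it to
$\bar\theta$. Thus $d\Phi=2\Ree\theta$ is $G$-invariant. For $\sigma\in G$ the
function $\Phi\circ\sigma-\Phi$ is then constant, and it vanishes because
$\sigma$ has finite order.

To study $\Phi$ at infinity we introduce the auxiliary function
\begin{equation*}
\Psi=\frac12\log\sum_{i<j<n}|z_i-z_j|^2
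-\binom{n-1}2^{-1}\sum_{i<j<n}\log|z_i-z_j|.
\end{equation*}
It is affine-invariant, and its sublevel sets in $\MM_{0,n}$ are compact.
Take a configuration satisfying \eqref{sep} and deform it by replacing $z_i$
with $e^tz_i$ for $i\in I$. By \eqref{gap}, at $t=0$
\begin{equation*}
\frac{d\Phi}{dt}=2\Ree\sum_{i\in I}b_iz_i
=2\Ree\frac1{2\pi\sqrt{-1}}\oint_{|z|=1}zq(z)\,dz=1-m(I)+O(L^{-2}).
\end{equation*}
The derivative of $\log|z_i-z_j|$ equals $1$ for $i,j\in I$, and is
$O(e^{-2L})$ for all other pairs. The pairs with $i,j\in I$ contribute a
fraction $O(e^{-4L})$ of the sum $\sum|z_i-z_j|^2$. Therefore
\begin{equation*}
\frac{d\Psi}{dt}=-\binom{|I|}2\binom{n-1}2^{-1}+O(e^{-2L}).
\end{equation*}
In view of \eqref{pos}, there is $L_0$ such that
\begin{equation}\label{down}
\frac{d\Phi}{dt}\leq-\frac1{16},\qquad\frac{d\Psi}{dt}<0
\qquad\text{whenever}~L\geq L_0.
\end{equation}

It follows that a minimum point of $\Phi$ on a sublevel set of $\Psi$ is not
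$L_0$-separated, and so lies in $K_{L_0}$. Hence $\Phi$ is bounded below on
$\MM_{0,n}$. If a configuration is $L$-separated with $L>L_0$, it remains
$L_0$-separated during the deformation for $0\leq t\leq2(L-L_0)$. Integrating
\eqref{down}, we get at the initial configuration
\begin{equation*}
\Phi\geq\inf\Phi+\frac{L-L_0}8.
\end{equation*}
By Lemma \ref{5}, $\Phi$ tends to $+\infty$ at infinity.

Finally, a component of the fixed point set of $H$ is a closed real
submanifold, so $\Phi$ attains a minimum on it. The gradient of $\Phi$ with
respect to a $G$-invariant metric is tangent to this submanifold, and
therefore vanishes at the minimum point.
\end{proof}

\begin{remark}
Theorem 2 shows, for example, that every connected component of the locus of
real hyperelliptic curves contains a Whittaker curve. Isolated fixed points
give examples of the classical kind \cite{Ran}. The first examples without
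many automorphisms are those of \cite{GG}.
\end{remark}

\begin{corollary}
The numbers $w_g$ satisfy \textup{(I)}.
\end{corollary}
\begin{proof}
By Corollary 1, only the lower bound remains. Let $l=2$ and $n=2g+2$, and write
$g+1=2N+e$ with $e\in\{0,1\}$. Let $\rho_1,\rho_2,\rho_3$ be the reflections in
the sides of an octant of the round sphere. Choose integers
$a_1,a_2,a_3\geq1$ and $b\geq0$ with $a_1+a_2+a_3+2b=N$. The number of choices
is
\begin{equation*}
\sum_{\substack{3\leq s\leq N\\ s\equiv N\ (\mathrm{mod}\ 2)}}
\binom{s-1}2\geq\frac12\binom N3.
\end{equation*}

Place $a_j$ points inside the $j$-th side, $b$ points inside the octant, and
$e$ points at the common vertex of the first two sides. Their images under the
group generated by the $\rho_j$ form a configuration of
$4(a_1+a_2+a_3)+8b+2e=n$ points. The reflection $\rho_j$ induces a permutation
$\sigma_j$ of these points, and the numbers of fixed points of
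$\sigma_1,\sigma_2,\sigma_3$ are
\begin{equation}\label{triple}
(4a_1+2e,\;4a_2+2e,\;4a_3).
\end{equation}
Apply Theorem 2 to the subgroup generated by the three compositions of
$\sigma_j$ with conjugation. We obtain the branch set of a Whittaker curve on
which each $\sigma_j$ is induced by an anticonformal automorphism of the
sphere. This automorphism is an involution with a fixed point, hence a
reflection.

The full symmetry group of a branch set is conjugate to a finite subgroup of
$O(3)$. It has at most three conjugacy classes of reflections, since its
reflections generate a Coxeter group of rank at most three. Conjugate
reflections fix equally many branch points. So one curve accounts for at most
$27$ of the triples \eqref{triple}, and the bound follows.
\end{proof}

\section{Schiffer connection and critical points of the determinant}

Let now $X$ be of type (b). The marking determines a canonical homology basis,
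normalized holomorphic differentials $\omega_1,\dots,\omega_g$, and the period
matrix $\tau(X)$. It also determines the symmetric bidifferential $B$ with
vanishing $a$-periods whose only singularity is
\begin{equation*}
B(x,y)=\frac1{(x-y)^2}+\frac16R_B(x)+o(1)\qquad\text{as}~y\rightarrow x.
\end{equation*}
Here $R_B$ is the Bergman projective connection. All these objects depend
holomorphically on $X\in\TT$. We write $\omega$ for the column
$(\omega_1,\dots,\omega_g)^t$, and identify differentials with their
coefficients in local coordinates.

The \emph{Schiffer kernel} and the \emph{Schiffer connection} are
\begin{equation*}
\Lambda(x,y)=B(x,y)-\pi\,\omega(x)^t(\Imm\tau)^{-1}\omega(y),\qquad
R_S=R_B-6\pi\,\omega^t(\Imm\tau)^{-1}\omega.
\end{equation*}
They do not depend on the marking, and $\Lambda(\,\cdot\,,y)$ is orthogonal,
in the sense of principal value, to all holomorphic differentials (see
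\cite{Fay}). The variational formula for the determinant \cite{ZT2,Fay} states
that on $\TT$
\begin{equation}\label{var}
\del\log{\det}'\Delta=\kappa\,(R_S-R_F),
\end{equation}
where $\kappa\neq0$ is a numerical constant. By a critical point on $\MM_g$ we
mean the image of a critical point on $\TT$. Thus the critical points are the
curves with $R_F=R_S$.\footnote{The connection $R_S$ is the Hodge-theoretic
projective structure of \cite{BCFP}, where it is compared with the Fuchsian
one.}

As in \cite{Kim}, we extend $\Imm\tau$ to $\TT\times\overline\TT$ by
\begin{equation*}
P(X,Y)=\frac{\tau(X)-\overline{\tau(Y)}}{2\sqrt{-1}}.
\end{equation*}
The Hermitian part of $P$ is $\frac12(\Imm\tau(X)+\Imm\tau(Y))$. Hence $P$ is
invertible, and with $J=(\Imm\tau(X))^{1/2}$ the Hermitian part of
$J^{-1}PJ^{-1}$ is at least $\frac12$. So in the operator norm
\begin{equation}\label{P}
\|JP^{-1}J\|\leq2.
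\end{equation}
The family
\begin{equation*}
R_S(X,Y)=R_B(X)-6\pi\,\omega^tP(X,Y)^{-1}\omega
\end{equation*}
is sesquiholomorphic, and $R_S(X,X)=R_S(X)$.

\begin{lemma}\label{6}
There is a function $\varepsilon(L)$, tending to $0$ as $L\rightarrow\infty$,
with the following property. If a holomorphic coordinate $z$ identifies an
annulus in $X$ with $A_L$, then for every $Y\in\TT$
\begin{equation*}
|R_S(X,Y)(z)|\leq30\pi\,\varepsilon(L)\qquad\text{for}~|z|=1.
\end{equation*}
\end{lemma}
\begin{proof}
The functions $z^{k-1}$, $k\in\ZZ$, are orthogonal in $L^2(A_L)$, and their
norms $\nu_k$ are given by
\begin{equation*}
\nu_0^2=4\pi L,\qquad\nu_k^2=\frac{2\pi\sinh2kL}k\quad(k\neq0).
\end{equation*}
Put $\varepsilon(L)=\bigl(\sum_k\nu_k^{-1}\bigr)^2$; it tends to zero.

The coefficient of $z^{k-1}$ in a holomorphic differential of unit $L^2$-norm
on $X$ is at most $\nu_k^{-1}$ in absolute value. So the differential is
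bounded by $\varepsilon(L)^{1/2}$ on $|z|=1$. The components of $J^{-1}\omega$
form an orthonormal basis, and therefore
$|J^{-1}\omega(z)|^2\leq\varepsilon(L)$. Together with \eqref{P}, this gives
\begin{equation}\label{first}
|R_S(X,Y)(z)-R_S(X)(z)|\leq6\pi(2+1)\,\varepsilon(L),\qquad|z|=1.
\end{equation}

To bound $R_S(X)$ we use the classical argument of Bergman and Schiffer
\cite{BS}. For $\phi\in C_c^\infty(A_L)$ define a $(1,0)$-form on $X$ by
\begin{equation*}
T\phi(x)=-\frac1\pi\,\mathrm{p.v.}\iint_{A_L}\Lambda(x,y)\phi(y)\,d^2y,
\end{equation*}
where $d^2y$ is the area element. On $A_L$ it differs from the Beurling
transform of $\phi$ by a holomorphic function, and it is holomorphic outside
the support of $\phi$. So the form $T\phi\,dx+\phi\,d\bar x$ is closed on $X$.
Its $(1,0)$-part is orthogonal to holomorphic differentials, so it equals
$du+\bar\eta$ with $\eta$ holomorphic. Consequently,
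\begin{equation*}
\|T\phi\|=\|\del u\|=\|\bar\del u\|\leq\|\bar\del u+\bar\eta\|=\|\phi\|.
\end{equation*}
The Beurling transform is an isometry of $L^2(\CC)$. Hence the holomorphic
kernel
\begin{equation*}
\lambda(x,y)=\Lambda(x,y)-\frac1{(x-y)^2}
=\sum_{j,k\in\ZZ}\lambda_{jk}\,x^{j-1}y^{k-1}
\end{equation*}
on $A_L\times A_L$ satisfies, for all $\phi,\psi\in C_c^\infty(A_L)$,
\begin{equation*}
\left|\iint_{A_L}\iint_{A_L}\lambda(x,y)\psi(x)\phi(y)\,d^2x\,d^2y\right|
\leq2\pi\|\psi\|\,\|\phi\|.
\end{equation*}
Take $\psi=\chi\bar x^{j-1}$ and $\phi=\chi\bar y^{k-1}$, where $\chi$ is a
radial cutoff increasing to $1$. In the limit we get
$|\lambda_{jk}|\leq2\pi/(\nu_j\nu_k)$. Thus on $|z|=1$
\begin{equation*}
|R_S(X)(z)|=6|\lambda(z,z)|\leq12\pi\,\varepsilon(L).
\end{equation*}
Adding \eqref{first} completes the proof.
\end{proof}

\begin{theorem}
For $g\geq2$, every closed affine subvariety $V\subset\MM_g$ contains only
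finitely many critical points of the function $\det'\Delta$ on $\MM_g$.
\end{theorem}
\begin{proof}
Fix $L$ so large that $30\pi\varepsilon(L)<1/4$ and $\pi^2/(2L^2)<1/4$. If $X$
contains an essential annulus isomorphic to $A_L$, then by \eqref{core} and
Lemma \ref{6}
\begin{equation*}
|R_S(X,Y)(z)|<\frac14<|R_{QF}(X,Y)(z)|,\qquad|z|=1,
\end{equation*}
for every $Y\in\TT$. By the collar lemma, such an annulus exists as soon as
$X$ has a sufficiently short closed geodesic. By Mumford's compactness theorem
\cite{Mum}, the remaining surfaces lie in a compact subset of $\MM_g$, and its
preimage under the finite map $\MM\rightarrow\MM_g$ is compact. So the family
$R_S(X,Y)$ satisfies condition (ii) of Lemma \ref{4}.

Condition (i) holds because $R_S$ and $R_F$ do not depend on the marking. The
preimage of $V$ in $\MM$ is closed and affine, since it is finite over $V$.
The theorem now follows from Lemma \ref{4} and \eqref{var}.
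\end{proof}

\begin{remark}
For $g\geq3$ the space $\MM_g$ contains complete curves. Their preimages in
$\TT$ show that Lemma \ref{3} has no analogue for $\MM_g$ itself, and this is
why our argument needs $V$ to be affine. We also make no claim that the
critical points in Theorems 2 and 3 are non-degenerate.
\end{remark}

\begin{corollary}
The function $\det'\Delta$ has finitely many critical points on $\MM_2$. For
every $g\geq2$, only finitely many of its critical points are curves admitting
a group of automorphisms with quotient of genus $0$ or $1$. In particular,
only finitely many are hyperelliptic.
\end{corollary}
\begin{proof}
In a given genus there are finitely many topological types of such group
actions. The moduli space of actions of each type is finite over some
$\MM_{0,r}/\mathfrak S_r$ or $\MM_{1,r}/\mathfrak S_r$, and so is affine. Its
map to $\MM_g$ is finite, so its image is closed, and is affine by Chevalley's
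theorem. Theorem 3 applies to each of these images. The first statement
follows because every curve of genus two is hyperelliptic.
\end{proof}

\medskip
\noindent\textbf{Correction to the statement of Lemma \ref{2}.} The right hand
side of the displayed inequality should be $\pi^2/(2L^2)$ in place of
$3\pi^2/(8L^2)$. This is the bound proved in \eqref{core}, and it is the one
used throughout the paper.

\end{document}
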